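\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}

\title{Low-rank density estimation:\\ Exact minimax rates and an optimally rescaled SVD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax $L_1$ risk of estimating a low-rank distribution from $n$ observations. For $d_1\times d_2$ probability matrices of rank $K$ it is $\sqrt{K(d_1\vee d_2)/n}\wedge1$, and it is attained in polynomial time without knowledge of $K$. For $\beta$-H\"older densities on an unknown box in $[0,1]^m$ that are sums of $K$ products of univariate functions, it is $(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+m)}$, for all $\beta>0$ and $m\ge2$. Chhor, Klopp and Tsybakov obtained these rates for $m=2$ and $\beta\le1$, with an extra factor $\log^{3/2}n$. Our density estimators adapt to $K$, $\beta$ and the support. For $m=2$ the exact rate is reached in polynomial time. For $m\ge3$ it is reached by exhaustive search, and we prove a slower rate in polynomial time. The main tool is a deterministic algorithm for low-rank approximation in the $\ell_\infty\to\ell_1$ norm, which chooses row and column weights by convex optimization and then thresholds an SVD.
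\end{abstract}

\section{Introduction}

A $\beta$-H\"older density on $[0,1]^m$ can be estimated in $L_1$ at the rate $n^{-\beta/(2\beta+m)}$ and no faster. One way to escape this dependence on $m$ is to assume that
\begin{equation}\label{eq:model}
f(x)=\sum_{k=1}^K\prod_{j=1}^m u_{kj}(x_j),\qquad u_{kj}\in L_1[0,1].
\end{equation}
If the $u_{kj}$ are non-negative, then $f$ is a mixture of $K$ product densities, also called a multi-view model \cite{SADX14,VL21}. Chhor, Klopp and Tsybakov \cite{CKT} introduced the \emph{generalized multi-view model}, where the factors may change sign and smoothness is required only of $f$. For $m=2$ and $\beta\le1$, their main result is an adaptive polynomial-time estimator with $L_1$ risk of order
\begin{equation}\label{eq:old}
(K/n)^{\beta/(2\beta+1)}\log^{3/2}n\;\wedge\; n^{-\beta/(2\beta+2)}.
\end{equation}
They derive it from the bound $\sqrt{Kd/n}\,\log^{3/2}n$ for $d_1\times d_2$ probability matrices of rank $K$, where $d=d_1\vee d_2$, and they ask for an extension to higher dimensions.

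In this paper we remove the logarithm from both bounds, while keeping adaptivity and polynomial running time. We also lift the restriction $\beta\le1$, and we find the minimax rate in every dimension $m$.

\section{Motivation}

A $d\times d$ table of rank $K$ has about $Kd$ free parameters. Co-occurrence tables are often sparse, so one would like to know whether a bounded number of observations per parameter is enough to estimate them. The bounds of \cite{JO20,CKT} are trivial when $n/(Kd)$ is fixed and $K$ grows. We show that $O(Kd/\varepsilon^2)$ observations always suffice for accuracy $\varepsilon$, as for an unstructured distribution on $Kd$ points. No condition on the marginals or on the singular values is needed.

In the continuous case, \eqref{eq:old} is never faster than $n^{-1/3}$, however smooth $f$ may be. Moreover, the gain from \eqref{eq:model} should be largest when $m$ is large. Both facts call for a result covering all $\beta$ and $m$.

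\section{Summary of contributions and related work}

Besides \cite{CKT}, three papers are close to ours. Jain and Orlitsky \cite{JO20} estimate a matrix of known rank $K$ in polynomial time from $O(Kd\varepsilon^{-2}\log^2(K/\varepsilon))$ observations, which corresponds to the error $\sqrt{Kd/n}\,\log(Kn/d)$. Vandermeulen and Ledent \cite{VL21} obtain $(K/n)^{1/3}$, up to a logarithm, for mixtures of products of Lipschitz densities in any dimension, with an estimator that is not tractable. Tang, Chhor, Klopp, Tsybakov and Zhang \cite{TCKTZ} study mixtures of $K$ product distributions on $[d]^m$. They prove a lower bound $\sqrt{Kd/n}$. Their upper bounds are, up to logarithms, $K^m\sqrt{d/n}$ for an oracle procedure and $\sqrt{\xi d/n}$ for a spectral estimator, where $\xi$ measures the imbalance of the tensor. Their analysis assumes a signal-to-noise condition.

We prove the following.
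\begin{itemize}
\item If a matrix is within $\eta$ of a rank-$K$ matrix $M$ in the $\ell_\infty\to\ell_1$ norm, then $M$ can be recovered in polynomial time with entrywise $\ell_1$ error $O(\sqrt K\eta)$ (Theorem~\ref{th:det}). This gives the rate $\sqrt{Kd/n}$ for probability matrices, adaptively in $K$ (Theorem~\ref{th:matrix}).
\item For tensors of any fixed order and any rank, the known lower bound is attained up to a constant, with no side condition (Theorem~\ref{th:tensor} and Corollary~\ref{cor:discrete}).
\item For all $\beta>0$ and $m\ge2$, the minimax rate under \eqref{eq:model} is $(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+m)}$, and adaptation costs only a constant (Theorems~\ref{th:dens}--\ref{th:adapt}). For $m=2$ the estimator runs in polynomial time.
\end{itemize}
For $m\ge3$ our rate-optimal estimators are not computationally efficient, so they do not replace the spectral method of \cite{TCKTZ} where that method applies.

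Several ingredients come from earlier work. The reduction of the continuous problem to the discrete one on an estimated support, followed by minimum distance selection, is the scheme of \cite{CKT}. Passing from a weighted SVD to an $\ell_1$ bound appears in \cite{JO20}. Grothendieck--Pietsch factorization is used to analyze sparse random matrices in \cite{LLV17,JO20}, and Tropp \cite{Tr09} computes such factorizations for a given matrix. Logarithms of singular values are a known surrogate for rank \cite{FHB03}, and the convexity we need is a variant of \cite{SO90}. Theorem~\ref{th:tensor} combines two classical tools, the estimator of Yatracos \cite{Ya85,DL01} and Warren's bound on sign patterns \cite{Wa68}. We use the latter as in \cite{GJ95}; see \cite{SAJ04,KR21} for its application to low-rank arrays. The main new idea is the choice of weights in Algorithm~1, together with the comparison argument that proves Theorem~\ref{th:det}.

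\section{Notation}

We write $[d]=\{1,\dots,d\}$, $x\wedge y=\min(x,y)$, $x\vee y=\max(x,y)$ and $\log_+x=\log(x\vee1)$. For arrays indexed by $\Omega=[d_1]\times\dots\times[d_m]$ we set $d=\max_jd_j$ and $D=\prod_jd_j$. The norm $\|\cdot\|_1$ and the inner product $\langle\cdot,\cdot\rangle$ are entrywise. The rank $\rk(T)$ is the least number of outer products of real vectors that sum to $T$. Splitting $T$ into fibers along its longest side shows that $\rk(T)\le D/d$.

For a matrix $Z$, the singular values are $\sigma_1(Z)\ge\sigma_2(Z)\ge\cdots$, continued by zeros. The operator and Frobenius norms are $\|Z\|$ and $\|Z\|_F$, the Euclidean norm of the $i$th row is $\|Z_{i\cdot}\|$, and
\[
\cut{Z}=\max\big\{u^\top Zv:\ u\in\{-1,1\}^{d_1},\ v\in\{-1,1\}^{d_2}\big\}.
\]
For vectors $a,b$ with positive entries, $Z_{a,b}=\diag(a)^{-1/2}Z\diag(b)^{-1/2}$. The letters $c,C$ denote positive constants that may change from line to line.

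\section{Discrete distributions}

Let $\mathcal T_K$ be the set of probability distributions on $\Omega$ of rank at most $K$, where $K\ge1$. Let $\mathcal T_K^{\rm mix}\subseteq\mathcal T_K$ be the set of mixtures of $K$ product distributions. We observe $n$ iid draws from $P$, and $Y$ denotes the array of their empirical frequencies. For later use, the upper bounds allow $P$ to be a \emph{sub-probability} array, that is, $P\ge0$ and $\|P\|_1\le1$. An observation then falls outside $\Omega$ with probability $1-\|P\|_1$, and we still have $\E Y=P$.

\subsection{The optimally rescaled SVD estimator}

Let $m=2$. Denote by $\mathcal W$ the set of pairs of probability vectors $(a,b)\in\R^{d_1}\times\R^{d_2}$ such that $a_i\le(d+1)a_{i'}$ and $b_j\le(d+1)b_{j'}$ for all $i,i',j,j'$. This set is convex. It is the image of the cube $\mathcal Z=[0,\log(d+1)]^{d_1+d_2}$ under the map
\[
z=(x,y)\longmapsto(a(x),b(y)),\qquad a_i(x)=\frac{e^{x_i}}{\sum_{i'}e^{x_{i'}}},\qquad b_j(y)=\frac{e^{y_j}}{\sum_{j'}e^{y_{j'}}}.
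\]
Given a matrix $Y$ and a level $\tau>0$, the algorithm approximately minimizes over $\mathcal W$ the function
\begin{equation}\label{eq:F}
F(a,b)=\sum_{k\ge1}\log_+\frac{\sigma_k(Y_{a,b})}{\tau}.
\end{equation}

\begin{framed}
\noindent\textbf{Algorithm 1: Optimally rescaled SVD}

\smallskip
\noindent\textbf{Input:} $Y\in\R^{d_1\times d_2}$ and $\eta>0$. Set $\tau=8\eta$, $t_{\max}=\lceil8d^3\log^2(d+1)\rceil$ and $z_1=0$.
\begin{enumerate}
\item For $t=1,\dots,t_{\max}$:
\begin{enumerate}
\item Let $(a,b)$ be the image of $z_t$. Let $r$ be the number of singular values of $Y_{a,b}$ larger than $\tau$, and let the columns of $U\in\R^{d_1\times r}$ and $V\in\R^{d_2\times r}$ be the corresponding singular vectors.
\item Set $g_t=\frac12\big((ra_i-\|U_{i\cdot}\|^2)_{i\in[d_1]},\,(rb_j-\|V_{j\cdot}\|^2)_{j\in[d_2]}\big)$.
\item Let $z_{t+1}$ be the Euclidean projection of $z_t-g_t/(2d^2)$ onto $\mathcal Z$.
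\end{enumerate}
\item Among the pairs visited in step 1(a), let $(a,b)$ have the smallest value of $F$. Compute the SVD $Y_{a,b}=\sum_k\sigma_ku_kv_k^\top$.
\end{enumerate}
\textbf{Return} $\widehat Q=\diag(a)^{1/2}\Big(\sum_{k:\,\sigma_k>2\tau}\sigma_ku_kv_k^\top\Big)\diag(b)^{1/2}$.
\end{framed}

The rank is not an input. As in \cite{CKT}, we treat the SVD as a polynomial-time primitive. Algorithm~1 uses $O(d^3\log^2(d+1))$ of them, many more than the localized SVD of \cite{CKT}; we have not tried to optimize this number. To obtain a probability matrix, let $\widehat Q_+$ be the entrywise positive part of $\widehat Q$ and set $\widehat P=\widehat Q_+/\|\widehat Q_+\|_1$. If $\widehat Q_+=0$, take $\widehat P$ uniform.

\subsection{Intuition underlying the algorithm}

The logarithms in \cite{JO20,CKT} arise from bounding the operator norm of the noise after a normalization, or a partition, based on the marginals. The norm $\cut{\cdot}$ is easier to control. It is a maximum of at most $4^d$ bounded empirical means, so $\cut{Y-P}$ is of order at most $\sqrt{d/n}$ for every $P$. By Grothendieck's theorem there are then weights $(a^*,b^*)$ for which $\|(Y-P)_{a^*,b^*}\|$ has the same order. These weights depend on the unobserved noise.

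We do not need to find them. Suppose that $(a,b)$ minimizes $F$, and move halfway towards $(a^*,b^*)$. Each of the $K$ largest singular values at most doubles, which raises $F$ by at most $K\log2$. All the others fall below $\tau$, so their contribution to $F$ disappears. By minimality, that contribution was at most $K\log2$. Hence at most $2K$ singular values of $Y_{a,b}$ exceed $2\tau$. Finally, $F$ can be minimized because it is convex in the coordinates $z$.

\subsection{Results for discrete distributions}

The first result involves no randomness.

\begin{theorem}[Recovery from an $\ell_\infty\to\ell_1$ perturbation]\label{th:det}
For every real matrix $Y$ and every $\eta>0$, the output of Algorithm~1 satisfies $\cut{Y-\widehat Q}\le16\eta$. Moreover, for every matrix $M$ with $\cut{Y-M}\le\eta$,
\[
\rk(\widehat Q)\le2\rk(M)\qquad\text{and}\qquad\|\widehat Q-M\|_1\le118\,\eta\sqrt{\rk(M)}.
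\]
\end{theorem}

\begin{theorem}[Upper bounds for matrices]\label{th:matrix}
Let $n,d_1,d_2\ge1$ and $\alpha\ge1$. Run Algorithm~1 on the frequency matrix $Y$ with $\eta=\sqrt{5\alpha d/n}$. Then, for every $K\ge1$ and every sub-probability matrix $P$ of rank at most $K$,
\[
\Prob\Big(\|\widehat Q-P\|_1>264\sqrt{\alpha Kd/n}\Big)\le e^{-\alpha d},\qquad
\E\|\widehat Q-P\|_1\le378\sqrt{\alpha Kd/n}.
\]
If $P\in\mathcal T_K$, then $\|\widehat P-P\|_1\le2\big(\|\widehat Q-P\|_1\wedge1\big)$.
\end{theorem}

With $\alpha=1$, this removes the logarithms from \cite[Theorems 3 and 4]{CKT} and, for probability matrices, from \cite[Theorem 2]{JO20}. The failure probability is exponentially small in $d$.

\begin{remark}[Other observation models]
Suppose that $Y$ has independent entries, that $M=\E Y$ has rank $K$, and that $\sum_{i,j}\operatorname{Var}(Y_{ij})\le\nu$ with $\nu$ known. By \cite[Corollary 1]{GT09} and the Cauchy--Schwarz inequality, $\E\cut{Y-M}\le4\sqrt{d\nu}$. Theorem~\ref{th:det} with $\eta=40\sqrt{d\nu}$ thus gives $\|\widehat Q-M\|_1\le C\sqrt{Kd\nu}$ with probability at least $0.9$. In the Poisson, Bernoulli, binomial and collaborative filtering models of \cite{JO20} one can take $\nu=\|M\|_1$. At this confidence level, the logarithm disappears there too.
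\end{remark}

Now let $m\ge2$ be arbitrary. Let $\mathcal A_K$ be the family of sets $\{x\in\Omega:T_x>0\}$ with $\rk(T)\le2K$, and define the seminorm $|T|_K=\max_{A\in\mathcal A_K}|\sum_{x\in A}T_x|$. For each of the finitely many values of $Y$, choose an array $\widetilde Q_K$ of rank at most $K$ such that
\begin{equation}\label{eq:md}
|\widetilde Q_K-Y|_K\le\inf_{\rk(M)\le K}|M-Y|_K+1/n.
\end{equation}

\begin{theorem}[Upper bounds for tensors]\label{th:tensor}
There is an absolute constant $C$ such that, for every sub-probability array $P$,
\[
\E\|\widetilde Q_K-P\|_1\le5\inf_{\rk(M)\le K}\|P-M\|_1+C\sqrt{\frac{K(d_1+\dots+d_m)\log m}{n}}.
\]
For $u>0$, the probability that $\|\widetilde Q_K-P\|_1$ exceeds the right-hand side by more than $3\sqrt{u/n}$ is at most $e^{-u}$.
\end{theorem}

Together with the known lower bound \cite{JO20,CKT,TCKTZ}, this settles the discrete problem.

\begin{corollary}\label{cor:discrete}
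Let $m,d\ge2$ and $K,n\ge1$, and let $\mathcal T$ be either $\mathcal T_K$ or $\mathcal T_K^{\rm mix}$. With constants depending only on $m$,
\[
\inf_{\widetilde P}\sup_{P\in\mathcal T}\E\|\widetilde P-P\|_1\asymp\sqrt{\frac{Kd\wedge D}{n}}\wedge1.
\]
For $m=2$, the estimator $\widehat P$ with $\alpha=1$ attains this rate for all $K$ simultaneously.
\end{corollary}

\section{Continuous distributions}

Fix $L>0$. For $\beta>0$, put $\ell=\lceil\beta\rceil-1$. Let $\mathcal L_\beta$ be the set of probability densities $f$ that vanish outside some axis-parallel box $B\subseteq[0,1]^m$, are $\ell$ times continuously differentiable in the interior of $B$, and satisfy there
\[
|\partial^\kappa f(x)-\partial^\kappa f(x')|\le L\|x-x'\|_\infty^{\beta-\ell}\qquad\text{for all multi-indices $\kappa$ with }|\kappa|=\ell.
\]
The box is unknown, and $f$ may jump at its boundary. Let $\mathcal G_{K,\beta}$ be the set of $f\in\mathcal L_\beta$ of the form \eqref{eq:model}. For $m=2$ and $\beta\le1$ it contains the class of the same name in \cite{CKT}. Let $\mathcal G^{\rm mix}_{K,\beta}$ be the subclass in which $B=[0,1]^m$ and $f$ is a mixture of at most $K$ product densities. We set $\bar m=\lceil m/2\rceil$ and
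\[
\psi_s=(K/n)^{\beta/(2\beta+s)}\wedge n^{-\beta/(2\beta+m)},\qquad s\in\{1,\bar m\}.
\]
Note that $\psi_{\bar m}=\psi_1$ when $m=2$.

Fix an integer $q\ge1$, which will be an upper bound on $\beta$. Assume $n\ge6$ and form three disjoint subsamples of size $n_0=\lfloor n/3\rfloor$. The third one is used only in Section~\ref{sec:adapt}. The estimators are built as follows.
\begin{itemize}
\item Let $\widehat B$ be the smallest axis-parallel box containing the first subsample. For an integer $H\ge1$, cut each side of $\widehat B$ into $H$ equal parts, which gives $H^m$ cells. Cut each cell in the same way into $q^m$ subcells. For $g\in L_1$, let $\mu_Hg$ be the array, indexed by $[qH]^m$, of the integrals of $g$ over the subcells.
\item Let $\mathcal V_H$ be the space of functions that vanish outside $\widehat B$ and equal, on each cell, a polynomial of degree less than $q$ in each variable. By Lemma~\ref{lem:recon}, $\mu_H$ is a bijection from $\mathcal V_H$ onto the space of arrays. Denote its inverse by $R_H$.
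\item Let $Y_H$ be the array of frequencies of the subcells in the second subsample. Regard it as a $(qH)^{\bar m}\times(qH)^{m-\bar m}$ matrix, with rows indexed by the first $\bar m$ coordinates. Apply Algorithm~1 with $\eta=\sqrt{5(qH)^{\bar m}/n_0}$ and set $\widehat f_H=R_H\widehat Q$.
\item Alternatively, apply \eqref{eq:md} to $Y_H$ with rank $k$ and sample size $n_0$, and set $\widetilde f_{H,k}=R_H\widetilde Q_k$.
\end{itemize}
These functions need not be densities. Taking the positive part and normalizing at most doubles the $L_1$ error, by the argument given for $\widehat P$ in the proof of Theorem~\ref{th:matrix}.

Let $H_s$ be the smallest power of two with $H_s\ge\psi_s^{-1/\beta}$. Let $k_1$ be the smallest power of two with $k_1\ge K\wedge(qH_1)^{m-1}$.

\begin{theorem}[Upper bounds for densities]\label{th:dens}
There is a constant $C$, depending only on $m,q,L$, such that for all $K\ge1$, $\beta\in(0,q]$ and $f\in\mathcal G_{K,\beta}$,
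\[
\E\|\widehat f_{H_{\bar m}}-f\|_{L_1}\le C\psi_{\bar m},\qquad\E\|\widetilde f_{H_1,k_1}-f\|_{L_1}\le C\psi_1.
\]
Each bound also holds without the expectation, with probability at least $1-(2m+1)\exp(-n^{1/(2\beta+m)})$.
\end{theorem}

\begin{theorem}[Lower bound for densities]\label{th:lower}
For every $\beta>0$ there is $c>0$, depending only on $m,\beta,L$, such that for all $K,n\ge1$,
\[
\inf_{\bar f}\sup_{f\in\mathcal G^{\rm mix}_{K,\beta}}\E\|\bar f-f\|_{L_1}\ge c\,\psi_1,
\]
where the infimum is over all estimators.
\end{theorem}

The construction behind Theorem~\ref{th:lower} adapts that of \cite[Theorem 6]{CKT}, which concerns $m=2$ and $\beta\le1$. We replace the indicators of strips used there by a smooth partition of unity, so that the hypotheses are smooth across strips as well.

\begin{corollary}
For all $m\ge2$ and $\beta>0$, the minimax $L_1$ risk on $\mathcal G_{K,\beta}$, and on $\mathcal G^{\rm mix}_{K,\beta}$, is of order
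\[
(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+m)},
\]
with constants depending only on $m,\beta,L$.
\end{corollary}

Thus the rank constraint improves the rate exactly when $K$ is of smaller order than $n^{(m-1)/(2\beta+m)}$.

\section{Adaptive density estimation}\label{sec:adapt}

We choose $H$ and $k$ by a version of minimum distance selection \cite[Chapter 6]{DL01} that involves only finite arrays. Let $H_{\max}$ be the smallest power of two with $H_{\max}\ge n$, and let $\mathcal H=\{1,2,4,\dots,H_{\max}\}$. Then $\mathcal V_H\subseteq\mathcal V_{H_{\max}}$ for all $H\in\mathcal H$. Write $\mu=\mu_{H_{\max}}$, and let $Y'$ be the array of frequencies of the corresponding subcells in the third subsample. Given candidates $g_1,\dots,g_N\in\mathcal V_{H_{\max}}$, define
\begin{equation}\label{eq:select}
|T|_*=\max_{i,j\in[N]}\big|\langle\operatorname{sign}(\mu g_i-\mu g_j),T\rangle\big|,\qquad
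\hat\imath\in\operatorname*{argmin}_{i\in[N]}|\mu g_i-Y'|_*.
\end{equation}
Let $\widehat f^*=g_{\hat\imath}$ when the candidates are the $\widehat f_H$ with $H\in\mathcal H$. Let $\widetilde f^*=g_{\hat\imath}$ when they are the $\widetilde f_{H,k}$ with $H\in\mathcal H$ and $k\le2(qH)^{m-1}$ a power of two. Neither estimator uses $K$, $\beta$, $L$ or $B$. All arrays involved have at most $(2qn)^m$ entries, so for fixed $m$ and $q$ the estimator $\widehat f^*$ is computable in time polynomial in $n$.

\begin{theorem}[Adaptive upper bounds]\label{th:adapt}
There is a constant $C$, depending only on $m,q,L$, such that for all $K\ge1$, $\beta\in(0,q]$ and $f\in\mathcal G_{K,\beta}$,
\[
\E\|\widehat f^*-f\|_{L_1}\le C\psi_{\bar m},\qquad\E\|\widetilde f^*-f\|_{L_1}\le C\psi_1.
\]
Each bound also holds without the expectation, with probability at least $1-(2m+2)\exp(-n^{1/(2\beta+m)})$. In particular, for $m=2$ the polynomial-time estimator $\widehat f^*$ attains the minimax rate
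\[
(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+2)}.
\]
\end{theorem}

\section{Conclusion}

The minimax $L_1$ rates for low-rank distributions and for the generalized multi-view model contain no logarithmic factor, in any dimension and for any smoothness. In two dimensions, neither adaptation nor polynomial running time costs more than a constant.

For $m\ge3$ we leave a gap between the minimax rate $\psi_1$ and our polynomial-time rate $\psi_{\bar m}$. Some gap may be unavoidable. For sign vectors $\epsilon_j$ and $0<\theta<1$, the rank-two arrays proportional to $1+\theta\prod_j\epsilon_j(x_j)$ describe noisy parity problems, which are believed to be hard with much fewer than $d^{m/2}$ observations (see \cite{BM16}). We do not prove a computational lower bound.

\section{Proofs}

\subsection{Upper bounds for discrete distributions}

We first show that Algorithm~1 nearly minimizes \eqref{eq:F}.

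\begin{lemma}\label{lem:opt}
The pair $(a,b)$ chosen in step 2 of Algorithm~1 satisfies $F(a,b)\le\min_{\mathcal W}F+1/2$.
\end{lemma}

\begin{proof}
For $z=(x,y)\in\R^{d_1+d_2}$, put $T(z)=Y_{a(x),b(y)}$ and $G(z)=F(a(x),b(y))$. For a matrix $Z$, let $\Pi_r(Z)=\prod_{k\le r}\sigma_k(Z)$. This is the operator norm of the $r$th exterior power of $Z$. Hence $\Pi_r$ is submultiplicative, and for square $Z$ it is at least the modulus of the product of any $r$ eigenvalues.

\emph{Convexity.} We have
\begin{equation}\label{eq:max}
G(z)=0\vee\max_{1\le r\le\rk(Y)}\big\{\log\Pi_r(T(z))-r\log\tau\big\}.
\end{equation}
With $S(z)=\diag(e^{-x/2})\,Y\diag(e^{-y/2})$,
\[
\log\Pi_r(T(z))=\log\Pi_r(S(z))+\frac r2\log\sum_ie^{x_i}+\frac r2\log\sum_je^{y_j}.
\]
The last two terms are convex. For the first one, take two points $z',z''$ and let $S=S((z'+z'')/2)$. There are positive diagonal matrices $D_1,D_2$ such that $S(z')=D_1SD_2$ and $S(z'')=D_1^{-1}SD_2^{-1}$. The matrix $S(z')^\top S(z'')=D_2S^\top SD_2^{-1}$ has eigenvalues $\sigma_k(S)^2$. Therefore
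\[
\Pi_r(S)^2\le\Pi_r\big(S(z')^\top S(z'')\big)\le\Pi_r(S(z'))\,\Pi_r(S(z'')).
\]
So the continuous function $\log\Pi_r(S(\cdot))$ is midpoint convex, hence convex. By \eqref{eq:max}, $G$ is convex.

\emph{Subgradients.} We claim that $g_t$ is a subgradient of $G$ at $z_t$. Let $a,b,r,U,V$ be as in step 1(a). If $r=0$, then $g_t=0$ and $G(z_t)=0\le G$, so the claim holds. Otherwise put
\[
\Gamma(z)=\log|\det(U^\top T(z)V)|-r\log\tau.
\]
The matrix $\Sigma=U^\top T(z_t)V$ is diagonal and invertible, so $\Gamma$ is smooth near $z_t$. We have $\Gamma(z_t)=G(z_t)$. Also $\Gamma\le G$ by \eqref{eq:max}, because $|\det(U^\top T(z)V)|\le\Pi_r(T(z))$. Writing $e_i$ for the $i$th basis vector, $\partial T/\partial x_i=\frac12(a_iI-e_ie_i^\top)T$ at $z_t$. Since $T(z_t)V=U\Sigma$,
\[
\frac{\partial\Gamma}{\partial x_i}(z_t)=\frac12\operatorname{tr}\big(U^\top(a_iI-e_ie_i^\top)\,T(z_t)V\Sigma^{-1}\big)=\frac12\big(ra_i-\|U_{i\cdot}\|^2\big).
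\]
The same computation applies to $y_j$, so $\nabla\Gamma(z_t)=g_t$. For any vector $h$, convexity gives
\[
G(z_t+h)-G(z_t)\ge\lim_{\theta\downarrow0}\frac{G(z_t+\theta h)-G(z_t)}{\theta}\ge\lim_{\theta\downarrow0}\frac{\Gamma(z_t+\theta h)-\Gamma(z_t)}{\theta}=\langle g_t,h\rangle,
\]
which proves the claim. The numbers $\|U_{i\cdot}\|^2$ lie in $[0,1]$ and sum to $r$, so $\sum_i(ra_i-\|U_{i\cdot}\|^2)^2\le r^2+r$. With the same bound for $V$, we get $\|g_t\|^2\le r^2\le d^2$.

\emph{Convergence.} Let $z^*$ minimize $G$ over $\mathcal Z$, so that $G(z^*)=\min_{\mathcal W}F$, and let $\gamma=1/(2d^2)$. Projection onto $\mathcal Z$ is a contraction, so
\[
\|z_{t+1}-z^*\|^2\le\|z_t-z^*\|^2-2\gamma\big(G(z_t)-G(z^*)\big)+\gamma^2d^2.
\]
Summing over $t$ and using $\|z_1-z^*\|^2\le2d\log^2(d+1)$, we obtain
\[
\min_{t\le t_{\max}}G(z_t)-G(z^*)\le\frac{2d\log^2(d+1)}{2\gamma t_{\max}}+\frac{\gamma d^2}{2}\le\frac14+\frac14.\qedhere
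\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
Let $(a,b)$ be the pair chosen in step 2, and write $\sigma_k=\sigma_k(Y_{a,b})$. By construction $\|(Y-\widehat Q)_{a,b}\|\le2\tau$. Lemma~\ref{lem:groth}(i) then gives $\cut{Y-\widehat Q}\le2\tau=16\eta$.

Now suppose that $\cut{Y-M}\le\eta$ and let $K=\rk(M)$. By Lemma~\ref{lem:groth}(ii) there is $(a^*,b^*)\in\mathcal W$ with $\|(Y-M)_{a^*,b^*}\|\le4\eta$. Since $M_{a^*,b^*}$ has rank $K$,
\begin{equation}\label{eq:oracle}
\sigma_k(Y_{a^*,b^*})\le4\eta=\tau/2\qquad\text{for all }k>K.
\end{equation}
Put $a'=(a+a^*)/2$ and $b'=(b+b^*)/2$, so that $(a',b')\in\mathcal W$. Entrywise, $a'\ge a/2$ and $b'\ge b/2$. Hence $Y_{a',b'}$ is obtained from $Y_{a,b}$ by multiplying on each side by a diagonal matrix of norm at most $\sqrt2$. The same is true with $(a^*,b^*)$ in place of $(a,b)$. Using \eqref{eq:oracle}, we get
\[
\sigma_k(Y_{a',b'})\le2\sigma_k\quad\text{for }k\le K,\qquad\sigma_k(Y_{a',b'})\le\tau\quad\text{for }k>K.
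\]
By Lemma~\ref{lem:opt},
\[
\sum_{k\ge1}\log_+\frac{\sigma_k}{\tau}\le F(a',b')+\frac12\le\sum_{k\le K}\log_+\frac{\sigma_k}{\tau}+K\log2+\frac12.
\]
Since $1/2<\log2$, it follows that $\sum_{k>K}\log_+(\sigma_k/\tau)<(K+1)\log2$. So at most $K$ indices $k>K$ satisfy $\sigma_k>2\tau$, and $\rk(\widehat Q)\le2K$.

Finally, $\widehat Q-M$ has rank at most $3K$ and $\cut{\widehat Q-M}\le17\eta$. Lemma~\ref{lem:groth}(iii) yields $\|\widehat Q-M\|_1\le68\sqrt{3K}\,\eta\le118\sqrt K\,\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
Let $\zeta=\cut{Y-P}$. For fixed sign vectors $u,v$, the quantity $u^\top Yv$ is the mean of $n$ iid variables in $[-1,1]$ with expectation $u^\top Pv$. By Hoeffding's inequality and a union bound, for $t\ge1$,
\begin{equation}\label{eq:tail}
\Prob(\zeta>t\eta)\le4^d\exp(-nt^2\eta^2/2)=4^d\exp(-5\alpha t^2d/2)\le\exp(-\alpha t^2d).
\end{equation}
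On the event $\{\zeta\le\eta\}$, Theorem~\ref{th:det} gives $\|\widehat Q-P\|_1\le118\sqrt K\eta$. As $118\sqrt5<264$, this proves the bound in probability.

On the event $\{\zeta>\eta\}$, the first assertion of Theorem~\ref{th:det} and Lemma~\ref{lem:groth}(iii) give $\|\widehat Q-P\|_1\le4\sqrt d\,(16\eta+\zeta)\le68\sqrt d\,\zeta$. By \eqref{eq:tail},
\[
\E\big[\zeta\mathbf 1_{\zeta>\eta}\big]\le\eta e^{-d}+\eta\int_1^\infty e^{-td}\,dt\le2\eta e^{-d}.
\]
Since $136\sqrt d\,e^{-d}\le51$, we obtain $\E\|\widehat Q-P\|_1\le169\sqrt K\eta\le378\sqrt{\alpha Kd/n}$.

The last assertion is proved as in \cite{CKT}. Clearly $\|\widehat P-P\|_1\le2$. If $\widehat Q_+=0$, then $\|\widehat Q-P\|_1\ge1$ and we are done. Otherwise $\|\widehat P-\widehat Q_+\|_1=|1-\|\widehat Q_+\|_1|\le\|\widehat Q_+-P\|_1\le\|\widehat Q-P\|_1$, and the triangle inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tensor}]
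Let $\rk(M)\le K$ and $T=\widetilde Q_K-M$. Both $\{T>0\}$ and $\{-T>0\}$ belong to $\mathcal A_K$, so $\|T\|_1\le2|T|_K$. By \eqref{eq:md},
\[
|T|_K\le2|M-Y|_K+1/n\le2\|M-P\|_1+2|Y-P|_K+1/n.
\]
Therefore
\[
\|\widetilde Q_K-P\|_1\le5\inf_{\rk(M)\le K}\|M-P\|_1+4|Y-P|_K+2/n.
\]
Over a class of sets of VC dimension $v\ge1$, the expected uniform deviation of the empirical measure is at most $C\sqrt{v/n}$ with $C$ absolute \cite[Section 4.3]{DL01}. With Lemma~\ref{lem:vc}, this gives the bound in expectation. Changing one observation changes $|Y-P|_K$ by at most $1/n$. By the bounded differences inequality, $|Y-P|_K\le\E|Y-P|_K+\sqrt{u/(2n)}$ with probability at least $1-e^{-u}$, which gives the second assertion.
\end{proof}

\subsection{Lower bound for discrete distributions}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Let $K'=K\wedge(D/d)$, so that $\mathcal T_K=\mathcal T_{K'}$ and $K'd=Kd\wedge D$. The upper bounds follow from Theorems~\ref{th:matrix} and~\ref{th:tensor} with rank $K'$, and from the trivial bound $2$.

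For the lower bound, fix $K'$ fibers of $\Omega$ along its longest side. A distribution supported on one fiber is a product distribution. So $\mathcal T_K^{\rm mix}$ contains every distribution on the $K'd$ points of these fibers. By \cite[Theorem 1]{CKT}, the minimax $\ell_1$ risk over all distributions on $S\ge2$ points is at least $c(\sqrt{S/n}\wedge1)$, with $c$ absolute. Take $S=K'd$.
\end{proof}

\subsection{Upper bounds for continuous distributions}

\begin{proof}[Proof of Theorem~\ref{th:dens}]
Constants depend only on $m,q,L$. Fix $f\in\mathcal G_{K,\beta}$ and an integer $H\ge1$. Almost surely, $\widehat B$ has positive side lengths and lies in the interior of $B$.

\emph{Mass outside $\widehat B$.} Let $\varepsilon=1-\int_{\widehat B}f$. It is at most the sum, over the $m$ coordinates, of the marginal masses below the smallest and above the largest observation. The marginals have no atoms, so each of these $2m$ masses is distributed as the minimum of $n_0$ independent uniform variables. Hence $\E\varepsilon\le2m/n_0$ and $\Prob(\varepsilon>2mH/n_0)\le2me^{-H}$. As $\varepsilon\le\sqrt\varepsilon$, we get
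\begin{equation}\label{eq:eps}
\E\varepsilon\le C\sqrt{H/n},\qquad\Prob\big(\varepsilon>C\sqrt{H/n}\big)\le2me^{-H}.
\end{equation}

\emph{Bias.} On each cell, let $g$ be the Taylor polynomial of $f$ of order $\ell\le q-1$ at the center of the cell, and let $g=0$ outside $\widehat B$. Then $g\in\mathcal V_H$. The cells have sides at most $1/H$, so Taylor's formula gives $|f-g|\le(m^\ell/\ell!)LH^{-\beta}\le e^mLH^{-\beta}$ on $\widehat B$. Thus $\|f-g\|_{L_1}\le\varepsilon+e^mLH^{-\beta}$. Put $P=\mu_Hf$. Since $g=R_H\mu_Hg$, Lemma~\ref{lem:recon} shows that, for every array $Q$,
\begin{align}
\|R_HQ-f\|_{L_1}&\le\|R_H(Q-P)\|_{L_1}+\|R_H\mu_H(f-g)\|_{L_1}+\|g-f\|_{L_1}\nonumber\\
&\le C\big(\|Q-P\|_1+\varepsilon+H^{-\beta}\big).\label{eq:decomp}
\end{align}

\emph{Stochastic error.} Condition on the first subsample. Then $P$ is a fixed sub-probability array, and $Y_H$ is the frequency array of $n_0$ draws from it. The subcells form a product grid, so integrating \eqref{eq:model} over them gives $\rk(P)\le K$. Hence $\rk(P)\le K\wedge(qH)^{m-1}$. Regarded as a $(qH)^{\bar m}\times(qH)^{m-\bar m}$ matrix, $P$ has rank at most $K\wedge(qH)^{m-\bar m}$. We apply Theorem~\ref{th:matrix} with $\alpha=1$ and $H=H_{\bar m}$, and Theorem~\ref{th:tensor} with rank $k_1$ and $u=H=H_1$. They give, respectively,
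\begin{equation}\label{eq:stoch}
\|\widehat Q-P\|_1\le C\sqrt{\frac{KH^{\bar m}\wedge H^m}{n}},\qquad
\|\widetilde Q_{k_1}-P\|_1\le C\sqrt{\frac{KH\wedge H^m}{n}}.
\end{equation}
Each bound holds in expectation, and also with probability at least $1-e^{-H}$.

\emph{Choice of $H$.} Let $s\in\{1,\bar m\}$ and
\[
h=\psi_s^{-1/\beta}=(n/K)^{1/(2\beta+s)}\vee n^{1/(2\beta+m)}\in[1,n].
\]
If the first term is the larger one, then $Kh^s/n=h^{-2\beta}$. Otherwise $h^m/n=h^{-2\beta}$. Since $h\le H_s\le2h$, in both cases
\begin{equation}\label{eq:H}
H_s^{-\beta}\le\psi_s,\qquad\frac{H_s}{n}\le\frac{KH_s^s\wedge H_s^m}{n}\le2^m\psi_s^2,\qquad H_s\ge n^{1/(2\beta+m)}.
\end{equation}
Substituting \eqref{eq:eps}, \eqref{eq:stoch} and \eqref{eq:H} into \eqref{eq:decomp} proves the theorem.
\end{proof}

\subsection{Lower bound for continuous distributions}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
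We use Assouad's method. Set
\[
J=\big\lfloor K^{1/(m-1)}\wedge n^{1/(2\beta+m)}\big\rfloor\ge1,\qquad H=\big\lceil(n/J^{m-1})^{1/(2\beta+1)}\big\rceil.
\]
Since $n\ge J^{2\beta+m}$, we have $J\le H\le2(n/J^{m-1})^{1/(2\beta+1)}$. Also $J^{m-1}\ge2^{1-m}(K\wedge n^{(m-1)/(2\beta+m)})$. Therefore
\begin{equation}\label{eq:JH}
J^{m-1}\le K,\qquad J^{m-1}H^{2\beta+1}\ge n,\qquad H^{-\beta}\ge c\,\psi_1.
\end{equation}

\emph{The hypotheses.} Fix a $C^\infty$ probability density $\varphi$ supported in $[-1/4,1/4]$. The points $1,\dots,J-1$ cut $\R$ into consecutive intervals $I_1,\dots,I_J$. For $t\in[0,1]$, put $\phi_i(t)=(\mathbf 1_{I_i}*\varphi)(Jt)$. These functions are non-negative and sum to one, and at most two of them are non-zero near any point. Moreover, $\phi_i=1$ on $A_i=[(i-\frac34)/J,(i-\frac14)/J]$, $\phi_i$ vanishes outside an interval of length $2/J$, and $|\phi_i^{(k)}|\le J^k\int|\varphi^{(k)}|$.

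Fix also a non-zero $C^\infty$ function $w$, supported in $(0,1)$, with $\int w=0$ and $|w|\le1$. For $\omega\in\{0,1\}^{[J]^{m-1}\times[H]}$ and $x\in[0,1]^m$, define
\[
f_\omega(x)=\sum_{i\in[J]^{m-1}}\phi_{i_1}(x_1)\cdots\phi_{i_{m-1}}(x_{m-1})\Big(1+\gamma H^{-\beta}\sum_{j=1}^H\omega_{ij}\,w(Hx_m-j+1)\Big),
\]
where $0<\gamma\le2^{-(m+1)/2}$. The last factor is a probability density in $x_m$ and is at least $1/2$. Hence $f_\omega\ge1/2$, and $f_\omega$ is a mixture of $J^{m-1}\le K$ product densities.

Since $J\le H$, the partial derivatives of $f_\omega-1$ of order $k\le\ell+1$ are bounded by $C\gamma H^{k-\beta}$, where $C$ depends only on $m$ and $\beta$. As $0<\beta-\ell\le1$, for $|\kappa|=\ell$ we get
\[
|\partial^\kappa f_\omega(x)-\partial^\kappa f_\omega(x')|\le C\gamma H^{\ell-\beta}\big(1\wedge H\|x-x'\|_\infty\big)\le C\gamma\|x-x'\|_\infty^{\beta-\ell}.
\]
We fix $\gamma$ so small that $C\gamma\le L$. Then every $f_\omega$ belongs to $\mathcal G^{\rm mix}_{K,\beta}$.

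\emph{The risk.} The boxes $C_{ij}=A_{i_1}\times\dots\times A_{i_{m-1}}\times[\frac{j-1}H,\frac jH)$ are disjoint. Suppose that $\omega$ and $\omega'$ differ only in the entry $(i,j)$. Then
\[
\int_{C_{ij}}|f_\omega-f_{\omega'}|=\delta:=\gamma H^{-\beta-1}(2J)^{1-m}\int|w|.
\]
By \eqref{eq:JH}, their chi-square divergence satisfies
\[
\int\frac{(f_\omega-f_{\omega'})^2}{f_{\omega'}}\le2\gamma^2H^{-2\beta-1}(2/J)^{m-1}\le\frac{2^m\gamma^2}{n}\le\frac1{2n}.
\]
So the Kullback--Leibler divergence between the two laws of the sample is at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. For any estimator $\bar f$, the triangle inequality now gives
\[
\E_\omega\int_{C_{ij}}|\bar f-f_\omega|+\E_{\omega'}\int_{C_{ij}}|\bar f-f_{\omega'}|\ge\delta/2.
\]
Averaging over $\omega$ and summing over $(i,j)$, we obtain $\max_\omega\E_\omega\|\bar f-f_\omega\|_{L_1}\ge J^{m-1}H\delta/4=cH^{-\beta}$. The theorem follows from \eqref{eq:JH}.
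\end{proof}

\subsection{Upper bounds for the adaptive estimators}

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
Take $s=\bar m$ for $\widehat f^*$ and $s=1$ for $\widetilde f^*$. Condition on the first two subsamples, so that the candidates are fixed, and put $\Delta=|Y'-\mu f|_*$. We have $|T|_*\le\|T\|_1$ for all $T$, with equality when $T=\mu g_i-\mu g_j$. By \eqref{eq:select}, for every $i\in[N]$,
\[
\|\mu g_{\hat\imath}-\mu g_i\|_1=|\mu g_{\hat\imath}-\mu g_i|_*\le2|\mu g_i-Y'|_*\le2\|g_i-f\|_{L_1}+2\Delta.
\]
Since $g_{\hat\imath}-g_i\in\mathcal V_{H_{\max}}$, Lemma~\ref{lem:recon} gives $\|g_{\hat\imath}-g_i\|_{L_1}\le\Lambda^m\|\mu g_{\hat\imath}-\mu g_i\|_1$. Therefore
\begin{equation}\label{eq:oi}
\|g_{\hat\imath}-f\|_{L_1}\le(1+2\Lambda^m)\min_{i\in[N]}\|g_i-f\|_{L_1}+2\Lambda^m\Delta.
\end{equation}
As $1\le\psi_s^{-1/\beta}\le n$, we have $H_s\in\mathcal H$. Also $k_1\le2(qH_1)^{m-1}$. So the estimator of Theorem~\ref{th:dens} is among the candidates, and that theorem bounds the first term in \eqref{eq:oi}.

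The variable $\Delta$ is the maximum of $N^2$ absolute deviations of means of $n_0$ iid variables in $[-1,1]$. By Hoeffding's inequality and the sub-Gaussian maximal inequality,
\[
\E\Delta\le\sqrt{\frac{2\log(2N^2)}{n_0}},\qquad\Prob\Bigg(\Delta>\sqrt{\frac{2\log(2N^2)+2H_s}{n_0}}\Bigg)\le e^{-H_s}.
\]
For both estimators $N\le C\log^2n$. Since $\beta\le q$,
\[
\sqrt{\log(2N^2)/n}\le Cn^{-q/(2q+1)}\le Cn^{-\beta/(2\beta+1)}\le C\psi_s.
\]
Together with \eqref{eq:H}, this shows that $\Delta\le C\psi_s$ in expectation, and also with probability at least $1-\exp(-n^{1/(2\beta+m)})$. Inserting this into \eqref{eq:oi} completes the proof.
\end{proof}

\section{Auxiliary results}

We use Grothendieck's theorem in its factorization form \cite[Section 2]{Pi12}. It states that for every $Z\in\R^{d_1\times d_2}$ there are probability vectors $a^0,b^0$ such that, for all $u\in\R^{d_1}$ and $v\in\R^{d_2}$,
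\begin{equation}\label{eq:GT}
|u^\top Zv|\le K_G\cut{Z}\Big(\sum_ia_i^0u_i^2\Big)^{1/2}\Big(\sum_jb_j^0v_j^2\Big)^{1/2},
\end{equation}
where the real Grothendieck constant satisfies $K_G<2$. The next lemma collects standard consequences.

\begin{lemma}\label{lem:groth}
Let $Z\in\R^{d_1\times d_2}$.
\begin{enumerate}
\item[(i)] For every $(a,b)\in\mathcal W$, we have $\cut{Z}\le\|Z_{a,b}\|$.
\item[(ii)] There is $(a,b)\in\mathcal W$ such that $\|Z_{a,b}\|\le4\cut{Z}$.
\item[(iii)] $\|Z\|_1\le4\sqrt{\rk(Z)}\,\cut{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u,v$ are sign vectors, then $u'=\diag(a)^{1/2}u$ and $v'=\diag(b)^{1/2}v$ are unit vectors, and $u^\top Zv=(u')^\top Z_{a,b}v'$.

(ii) Take $a_i=(a_i^0+1/d_1)/2$ and $b_j=(b_j^0+1/d_2)/2$. The ratio of two entries of $a$ is at most $d_1+1$, and similarly for $b$, so $(a,b)\in\mathcal W$. Since $a^0\le2a$ and $b^0\le2b$, inequality \eqref{eq:GT} gives $\|Z_{a,b}\|\le2K_G\cut{Z}$.

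(iii) With the weights of (ii), the Cauchy--Schwarz inequality gives
\[
\|Z\|_1=\sum_{i,j}\sqrt{a_ib_j}\,|(Z_{a,b})_{ij}|\le\|Z_{a,b}\|_F\le\sqrt{\rk(Z)}\,\|Z_{a,b}\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vc}
The VC dimension of $\mathcal A_K$ is at most $4K(d_1+\dots+d_m)\log_2(4em)$.
\end{lemma}

\begin{proof}
Warren's theorem \cite{Wa68} states that $v\ge p$ real polynomials of degree at most $m$ in $p$ variables realize at most $(4emv/p)^p$ sign vectors in $\{-1,1\}^v$. Each entry $T_x$ of an array of rank at most $2K$ is a polynomial of degree $m$ in the $p=2K(d_1+\dots+d_m)$ coordinates of its factors.

Suppose that $\mathcal A_K$ shatters a set of $v$ points, and fix one array realizing each of its subsets. For small enough $\theta>0$, these finitely many arrays show that the $v$ polynomials $T_x-\theta$ realize all of $\{-1,1\}^v$. Put $t=v/p$. If $t\ge4$, then $2^t\le4emt\le4em\,2^{t/2}$, so $t\le2\log_2(4em)$. If $t<4$, this inequality holds trivially.
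\end{proof}

\begin{lemma}\label{lem:recon}
For all $g\in L_1$, we have $\|\mu_Hg\|_1\le\|g\|_{L_1}$. The map $\mu_H$ is a linear bijection from $\mathcal V_H$ onto the arrays indexed by $[qH]^m$. Its inverse satisfies $\|R_HQ\|_{L_1}\le\Lambda^m\|Q\|_1$, where $\Lambda$ depends only on $q$.
\end{lemma}

\begin{proof}
The first assertion holds because the subcells are disjoint. Suppose that a univariate polynomial of degree less than $q$ has zero integral over each interval $[\frac{k-1}q,\frac kq]$, $k\in[q]$. Then it has $q$ distinct roots, so it is zero. Hence there is a basis $\pi_1,\dots,\pi_q$ of these polynomials such that $\pi_k$ has integral one over the $k$th interval and zero over the others. Let $\Lambda=\max_k\int_0^1|\pi_k|$.

Transport the product $\pi_{k_1}(x_1)\cdots\pi_{k_m}(x_m)$ affinely from $[0,1]^m$ to a cell, divide it by the volume of the cell, and extend it by zero. The functions obtained in this way form a basis of $\mathcal V_H$, and $\mu_H$ maps them to the canonical basis of the arrays. Each of them has $L_1$ norm at most $\Lambda^m$. The bound on $R_H$ follows from the triangle inequality.
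\end{proof}

\end{document}
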